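# Folding along chains: a short proof of the Proudfoot–Xu–Young formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proudfoot, Xu and Young expressed each Kazhdan–Lusztig coefficient of a matroid as an alternating sum of multi-indexed Whitney numbers. We give a short proof of their formula directly from the definition. The tool is a linear operator that kills palindromic polynomials and sends each monomial to a signed monomial or to zero. It shows that each chain of flats contributes at most one signed monomial to the Kazhdan–Lusztig polynomial, and the formula lists the chains that contribute. The same argument gives the equivariant formula and shows that no Whitney number is repeated.

## 1. The theorem

Let $M$ be a matroid of rank $d$. Let $L$ be its lattice of flats, with least element $\hat0$, greatest element $\hat1$, Möbius function $\mu$ and corank function $\operatorname{crk}$. As in [PXY], everything depends only on $L$, so we may assume that $M$ is loopless.

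Write $P_F(x)$ for the Kazhdan–Lusztig polynomial of the contraction $M^F$ at a flat $F$. By definition [EPW, Theorem 2.2], these polynomials satisfy:

- **(a)** $P_{\hat1}=1$.
- **(b)** $\deg P_F<\tfrac12\operatorname{crk}F$ for $F\ne\hat1$.
- **(c)** For every $F$,
$$x^{\operatorname{crk}F}P_F(x^{-1})=\sum_{G\ge F}\Big(\sum_{F\le H\le G}\mu(F,H)\,x^{\operatorname{crk}H-\operatorname{crk}G}\Big)P_G(x).$$

The inner sum in (c) is the characteristic polynomial of the interval $[F,G]$.

Let $c(i)$ be the coefficient of $x^i$ in $P_M=P_{\hat0}$. The *Whitney number* $W(k_r,\dots,k_1)$ counts the chains $F_r\le\dots\le F_1$ in $L$ with $\operatorname{crk}F_j=k_j$ for all $j$. For $r=0$ it equals $1$. For $S\subseteq[r]=\{1,\dots,r\}$ and $0\le j\le r+1$, put
$$t_j(S)=\min\{k\ge j: k\notin S\}.$$

**Theorem 1** ([PXY, Theorem 3.3]). *For all $i>0$,*
$$
c(i)=\sum_{r=1}^{i}\ \sum_{S\subseteq[r]}(-1)^{|S|}
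\sum_{\substack{0=a_0<a_1<\dots<a_{r+1}\\ a_r=i,\ \ a_{r+1}=d-i}}
W\big(a_{t_r(S)}+a_{r-1},\ \dots,\ a_{t_1(S)}+a_0\big). \tag{1}
$$

### Previous work

Wakefield [W] first expressed $c(i)$ as a signed sum of Whitney numbers, using a recursively defined index set. The explicit formula (1) is due to Proudfoot, Xu and Young, and theirs is the only earlier proof of it that I know.

They show that their $Z$-polynomial is palindromic and extract from this a recursion for $c(i)$ as a difference of two sums. They then induct on $i$, taking the values of $c(0)$ and $c(1)$ from [EPW]. Most of the work is in the inductive step. There (1) is substituted into both sums, an index is eliminated, and the two resulting multiple sums are reindexed in different ways and merged.

Braden and Vysogorets [BV, Theorem 2.2] observed that palindromicity can replace (c) in the definition. Solving Kazhdan–Lusztig recursions by repeated truncation along chains is an older idea, used for example by Brenti [B]. Applied directly to (c), that method multiplies by a characteristic polynomial at each step of a chain.

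### What is new

For an integer $k>0$, define the *fold* $\phi_k$ to be the linear operator on Laurent polynomials given by
$$
\phi_k(x^a)=x^b,\qquad \phi_k(x^b)=-x^b\qquad\text{whenever } a<b \text{ and } a+b=k, \tag{2}
$$
and by $\phi_k(x^{k/2})=0$ if $k$ is even. It reflects exponents below $k/2$, and it changes the sign of monomials with exponent above $k/2$.

**Theorem 2.** *If $d>0$, then*
$$
x^dP_M(x^{-1})=\sum_{r\ge0}\ \sum_{0<k_1<\dots<k_r<d}W(k_r,\dots,k_1)\ \phi_d\,\phi_{k_r}\cdots\phi_{k_1}(1). \tag{3}
$$

The new contribution is Theorem 2 and the resulting proof of Theorem 1. Each expression $\phi_d\phi_{k_r}\cdots\phi_{k_1}(1)$ is zero or a single signed monomial, and (1) is one coefficient of (3). The indices $S$ and $a$ record what happens to that monomial as it is folded.

We keep the idea of palindromicity from [PXY] and reprove it by one Möbius inversion. The coefficient recursion, the induction on $i$, the imported base cases and the reindexing of multiple sums are no longer needed. Section 2 contains the entire proof and quotes nothing except Möbius inversion.

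Sections 3 and 4 are supplements, on the equivariant formula and on Wakefield's formula. The cohomological interpretation in [PXY, Section 7] is independent of (1) and is not treated here.

## 2. The proof

**Proof of Theorem 2.** Put $R_F(x)=x^{\operatorname{crk}F}P_F(x^{-1})$. Condition (c) reads
$$R_F(x)=\sum_{H\ge F}\mu(F,H)\;x^{\operatorname{crk}H}\sum_{G\ge H}R_G(x^{-1}).$$
By Möbius inversion,
$$\sum_{G\ge F}R_G(x)=x^{\operatorname{crk}F}\sum_{G\ge F}R_G(x^{-1}). \tag{4}$$

Let $F\neq\hat1$ and $k=\operatorname{crk}F$. By (4), the sum $\sum_{G\ge F}R_G$ is a linear combination of binomials $x^a+x^b$ with $a+b=k$, so $\phi_k$ kills it. By (b), all exponents in $R_F$ exceed $k/2$, so $\phi_k(R_F)=-R_F$. Hence
$$R_F=\sum_{G>F}\phi_{\operatorname{crk}F}(R_G).$$

Start at $F=\hat0$ and apply this identity repeatedly until every term reaches $R_{\hat1}=1$. This gives
$$R_{\hat0}=\sum_{r\ge0}\ \sum_{\hat0<F_r<\dots<F_1<\hat1}\phi_d\,\phi_{\operatorname{crk}F_r}\cdots\phi_{\operatorname{crk}F_1}(1).$$
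Grouping the chains by their coranks gives (3). ∎

**Proof of Theorem 1.** If $2i\ge d$, both sides of (1) vanish. Otherwise $c(i)$ is the coefficient of $x^{d-i}$ in (3). The term with $r=0$ is $x^d$, so we may fix $r\ge1$.

Say that a sequence $0<k_1<\dots<k_r<k_{r+1}=d$ *contributes* if
$$\phi_{k_{r+1}}\cdots\phi_{k_1}(1)=\pm x^{d-i}.$$
It suffices to show that
$$k_j=a_{t_j(S)}+a_{j-1}\qquad(1\le j\le r+1) \tag{5}$$
defines a bijection from the pairs $(S,a)$ in (1) to the contributing sequences, and that the sign is $(-1)^{|S|}$. There are no such pairs when $r>i$, which accounts for the upper limit in (1).

*From pairs to sequences.* Given $(S,a)$, put $b_j=a_{t_j(S)}$, so that $b_0=0$ and $b_{r+1}=d-i$. The $a_j$ increase strictly and the $b_j$ increase weakly, so (5) gives $0<k_1<\dots<k_{r+1}=d$. For $0\le j\le r$ we have
$$
a_j<b_{j+1},\qquad a_j+b_{j+1}=k_{j+1},\qquad
b_j=\begin{cases}a_j&\text{if } j\notin S,\\ b_{j+1}&\text{if } j\in S.\end{cases} \tag{6}
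$$
By (2), $\phi_{k_{j+1}}(x^{b_j})=\pm x^{b_{j+1}}$, with a minus sign exactly when $j\in S$. So the sequence contributes, with sign $(-1)^{|S|}$.

*From sequences to pairs.* Given a contributing sequence, let $\pm x^{b_j}$ be the result of applying the first $j$ folds to $1$. Put
$$a_j=k_{j+1}-b_{j+1}\ \ (0\le j\le r),\qquad a_{r+1}=b_{r+1}=d-i,\qquad S=\{j\le r: b_j=b_{j+1}\}.$$
Then (6) holds by (2). The last part of (6) gives $b_j=a_{t_j(S)}$, and hence (5).

Since $\phi_{k_1}(1)=x^{k_1}$, we have $a_0=0$ and $S\subseteq[r]$. Also $a_r=i<a_{r+1}$. For $j\in[r]\setminus S$ we have $a_{j-1}<b_j=a_j$, and for $j\in S$ we have $a_j-a_{j-1}=k_{j+1}-k_j>0$. Thus $(S,a)$ is one of the pairs in (1).

Both constructions use the same exponents $b_j$, so they are mutually inverse. ∎

**Example.** For $d=5$ and $i=2$, six sequences contribute.

| $(k_1,\dots,k_{r+1})$ | Successive folds of $1$ | $a$ | $S$ | Term |
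|---|---|---|---|---|
| $(2,5)$ | $x^2,\ x^3$ | $(0,2,3)$ | $\emptyset$ | $+W(2)$ |
| $(3,5)$ | $x^3,\ -x^3$ | $(0,2,3)$ | $\{1\}$ | $-W(3)$ |
| $(1,3,5)$ | $x,\ x^2,\ x^3$ | $(0,1,2,3)$ | $\emptyset$ | $+W(3,1)$ |
| $(2,3,5)$ | $x^2,\ -x^2,\ -x^3$ | $(0,1,2,3)$ | $\{1\}$ | $-W(3,2)$ |
| $(1,4,5)$ | $x,\ x^3,\ -x^3$ | $(0,1,2,3)$ | $\{2\}$ | $-W(4,1)$ |
| $(3,4,5)$ | $x^3,\ -x^3,\ x^3$ | $(0,1,2,3)$ | $\{1,2\}$ | $+W(4,3)$ |

For the uniform matroid of rank $5$ on six elements, this gives $c(2)=20-15+90-60-60+30=5$.

**Remark 3.** No property special to matroids was used. Let $L$ be any finite poset with $\hat0$ and $\hat1$, and let $\operatorname{crk}:L\to\mathbb Z$ be strictly order-reversing, with $\operatorname{crk}\hat1=0$ and $\operatorname{crk}\hat0=d$. Both proofs apply verbatim to any polynomials $P_F\in\mathbb C[x]$ satisfying (a)–(c).

## 3. The equivariant formula

Let a finite group $\Gamma$ act on $M$. Write $M_G$ for the restriction of $M$ to a flat $G$, and $\Gamma_G$ for the stabilizer of $G$. The equivariant characteristic polynomial is
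$$\chi^\Gamma_M(x)=\sum_p(-1)^p\,x^{d-p}\,OS^p(M),$$
where $OS^p(M)$ is the degree $p$ part of the complex Orlik–Solomon algebra.

The equivariant Kazhdan–Lusztig polynomial $P^\Gamma_M$ has virtual representations of $\Gamma$ as its coefficients. By definition [GPY, Theorem 2.8], it is the trivial representation when $d=0$, has degree less than $d/2$ when $d>0$, is compatible with restriction to subgroups, and satisfies
$$x^dP_M^\Gamma(x^{-1})=\sum_{[G]\in L/\Gamma}\operatorname{Ind}_{\Gamma_G}^{\Gamma}\Big(\chi^{\Gamma_G}_{M_G}(x)\otimes P^{\Gamma_G}_{M^G}(x)\Big). \tag{7}$$

The following is [PXY, Theorem 6.1], whose proof is omitted there.

**Corollary 4.** *Formula (1) holds for the coefficients of $P_M^\Gamma$ when each Whitney number is replaced by the permutation representation on the chains that it counts.*

We take traces and apply Remark 3 to the poset of fixed flats. This is a standard device; see [St, Section 4] for its use in Kazhdan–Lusztig–Stanley theory. We need two standard facts about Orlik–Solomon algebras [GPY, Lemmas 2.1 and 2.2]:

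- **(i)** $\chi_M^\Gamma(1)=0$ if $M$ has positive rank.
- **(ii)** $OS^p(M)=\bigoplus_{\operatorname{rk}H=p}OS^p(M_H)$, and $\Gamma$ permutes the summands as it permutes the flats $H$.

*Proof.* Fix $g\in\Gamma$. Let $L^g$ be the poset of flats fixed by $g$, with corank inherited from $L$. For $F\in L^g$, put
$$P^g_F(x)=\operatorname{tr}\big(g\mid P_{M^F}^{\Gamma_F}(x)\big),\qquad m(F)=(-1)^{\operatorname{rk}F}\operatorname{tr}\big(g\mid OS^{\operatorname{rk}F}(M_F)\big).$$
By (ii), for $G\in L^g$ we have
$$\operatorname{tr}\big(g\mid\chi_{M_G}^{\Gamma_G}(x)\big)=\sum_{H\in L^g,\ H\le G}m(H)\,x^{\operatorname{crk}H-\operatorname{crk}G}.$$
By (i), this vanishes at $x=1$ when $G\ne\hat0$. Since $m(\hat0)=1$, it follows that $m(H)=\mu_{L^g}(\hat0,H)$.

The right side of (7) has one summand for each flat, and only the flats fixed by $g$ contribute to the trace of $g$. Taking traces in (7) therefore gives (c) for $L^g$ and the polynomials $P^g_F$, at $F=\hat0$. The same argument for $\Gamma_F$ acting on $M^F$ gives (c) at every $F\in L^g$. Conditions (a) and (b) are immediate.

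By Remark 3, formula (1) holds for $P^g_{\hat0}$ with the Whitney numbers of $L^g$. These count the chains fixed by $g$, so they are the traces of $g$ on the permutation representations. The two virtual representations in question thus have the same character. ∎

## 4. Absence of cancellation, and Wakefield's formula

Fix $d$ and $i$ with $0<2i<d$. For $K\subseteq[d-1]$, let $W_K$ be the number of chains whose set of coranks is $K$.

**Corollary 5.** *Distinct terms of (1) involve distinct sets $K$. Moreover, (1) is the only expression for $c(i)$ as a linear combination of the $W_K$ that is valid for all finite graded lattices of rank $d$.*

*Proof.* The first claim is the injectivity of (5). By Remark 3, formula (1) holds for all finite graded lattices. It remains to show that the $W_K$ are linearly independent as functions on these lattices.

For $J\subseteq[d-1]$, take a chain of length $d$. For each maximal run of consecutive integers in $J$, replace the part of the chain with those coranks by two mutually incomparable copies of it. The result is a graded lattice $L_J$. We have $W_K(L_J)=2^n$, where $n$ is the number of runs of $J$ that meet $K$.

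Put $h_I=\sum_{K\subseteq I}(-1)^{|K|}W_K$. If $I\not\subseteq J$, then adding or removing a fixed element of $I\setminus J$ pairs off the terms, so $h_I(L_J)=0$. If $I=J$, the sum factors over the runs, and each run gives a factor $1-2=-1$. The square matrix $\big(h_I(L_J)\big)$ is therefore triangular and invertible, so the $W_K$ are independent. ∎

Wakefield's formula is a signed sum of Whitney numbers valid for all finite graded lattices ([W], restated in [KW, Section 4]). By Corollary 5, collecting its like terms gives exactly (1). This partly answers the question in [PXY, Remark 3.6]. A bijection between the two index sets would also require that Wakefield's sum have no cancellation, which we do not prove.

## References

[B] F. Brenti, *Lattice paths and Kazhdan–Lusztig polynomials*, J. Amer. Math. Soc. 11 (1998), 229–259.

[BV] T. Braden and A. Vysogorets, *Kazhdan–Lusztig polynomials of matroids under deletion*, Electron. J. Combin. 27(1) (2020), P1.17.

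[EPW] B. Elias, N. Proudfoot and M. Wakefield, *The Kazhdan–Lusztig polynomial of a matroid*, Adv. Math. 299 (2016), 36–70.

[GPY] K. Gedeon, N. Proudfoot and B. Young, *The equivariant Kazhdan–Lusztig polynomial of a matroid*, J. Combin. Theory Ser. A 150 (2017), 267–294.

[KW] T. Karn and M. Wakefield, *Stirling numbers in braid matroid Kazhdan–Lusztig polynomials*, arXiv:1802.00849.

[PXY] N. Proudfoot, Y. Xu and B. Young, *The Z-polynomial of a matroid*, Electron. J. Combin. 25(1) (2018), P1.26. Numbering follows arXiv:1706.05575.

[St] A. Stapledon, *Subdivisions of lower Eulerian posets and KLS theory*, arXiv:2511.16612.

[W] M. Wakefield, *A flag Whitney number formula for matroid Kazhdan–Lusztig polynomials*, Electron. J. Combin. 25(1) (2018), P1.22.
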